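\documentclass[11pt,oneside]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\DN}{\Lambda}
\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\eps}{\varepsilon}

\title{The Calder\'on problem for piecewise polynomial anisotropic
conductivities: the sharp number of faces and generic uniqueness}
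\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider anisotropic conductivities in dimension \(n\ge3\) that are
polynomial of degree at most \(N\) on each cell of a finite partition.
C\^arstea showed, under a positivity assumption, that the local
Dirichlet-to-Neumann map determines them if the cells can be reached in turn
through \(N+3\) flat faces in general position, and he expected
\(\max(3,N+2)\) faces to be enough. We prove this, under a weaker condition on
the position of the faces and with Lipschitz in place of H\"older stability,
and we show that the number cannot be lowered. We then prove that, outside a
proper algebraic set of coefficients, no condition on the number of faces is
needed. On every polyhedral partition and for all degrees, the map on one flat
boundary patch distinguishes any two such generic conductivities. If the
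partition is unknown too, the ambiguity is exactly a piecewise affine change of
variables.
\end{abstract}

\section{Introduction}

Let \(\Omega\subset\R^n\), \(n\ge3\), be a bounded domain. A conductivity on
\(\Omega\) is a bounded, symmetric, uniformly positive definite matrix field
\(\sigma\). The question is whether \(\sigma\) can be found from the
Dirichlet-to-Neumann (DN) map of
\begin{equation}
  \diver(\sigma\nabla u)=0\quad\text{in }\Omega,
  \label{eq:equation}
\end{equation}
measured on an open part \(\Sigma\) of the boundary.

In general it cannot. If \(F\) is a bi-Lipschitz homeomorphism of
\(\overline\Omega\) that equals the identity on \(\Sigma\), then \(\sigma\) and
\begin{equation}
  F_*\sigma=\frac{DF\,\sigma\,DF^T}{|\det DF|}\circ F^{-1}
  \label{eq:push}
\end{equation}
give the same data. This gauge survives even for piecewise constant
conductivities on a known mesh. Take a triangulated polytope with an interior
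vertex, and let \(F\) be affine on each simplex, move that vertex slightly, and
fix the other vertices. Then \(I\) and \((F^{-1})_*I\) are different, are
constant on each simplex, and have the same DN map. A uniqueness theorem for
piecewise polynomial conductivities must therefore either restrict the
partition or exclude some coefficients. We prove one theorem of each kind.

The problem goes back to Calder\'on \cite{Calderon}. For scalar conductivities,
uniqueness holds in the smooth class \cite{SU} and in the piecewise analytic
class \cite{KV}, and there are Lipschitz estimates in finite-dimensional classes
\cite{AV,Harrach19}. Harrach \cite{Harrach26} recently showed that one current
determines a scalar piecewise polynomial conductivity on an unknown polyhedral
partition. Anisotropic conductivities that are real analytic throughout the
domain are determined up to the gauge \cite{LeeU,LassasU,LLS}, and the same
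conclusion has been announced for smooth ones \cite{OpenAI}. These results
neither allow jumps nor remove the gauge. Riemannian polyhedra whose metric
jumps across every interface were recovered in \cite{KK}, from boundary
spectral data.

For fully anisotropic piecewise constant conductivities, uniqueness is known
when the interfaces are curved \cite{ADG,ADGS}. For flat interfaces in the
plane, almost sure local Lipschitz stability on certain quadrilateral
decompositions is proved in \cite{dHFLNV}. The closest work, and our starting
point, is that of C\^arstea \cite{Carstea}. He proves uniqueness for polynomial
pieces of degree at most \(N\) on a known partition, provided that the cells can
be recovered one after another, each through \(N+3\) flat faces in general
position, and that the polynomials are positive definite on certain triple
intersections of the supporting hyperplanes. He deduces H\"older stability from
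\cite{CarsteaHolder}, and states the expectation that \(\max(3,N+2)\) faces
suffice.

The argument of \cite{Carstea} uses the principal symbol of the DN map. We use
the full symbol. By the theorem of Lee and Uhlmann \cite{LeeU}, it attaches to
each face an analytic change of variables between the two unknown polynomials.
Our basic observation is that the normal Taylor coefficients of this map are
rational functions on the supporting hyperplane. One consequence is that the
maps attached to different faces can be compared where three hyperplanes meet.
They agree there to all orders, and this saves a face. A second consequence is
that one can examine the poles of the coefficients. For a generic polynomial
this forces the map to be affine. Continuing the affine maps from cell to cell
then gives uniqueness without any count of faces.

\subsection{Assumptions and notation}

A Lipschitz domain is a connected open set that is, near each boundary point
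and in suitable Euclidean coordinates, the region above a Lipschitz graph. We
fix a bounded Lipschitz domain \(\Omega\) and a nonempty relatively open set
\(\Sigma\subset\partial\Omega\). Let \(\cF\) be the space of Lipschitz functions
on \(\partial\Omega\) with support in \(\Sigma\). For \(f\in\cF\), let \(u^f\)
solve \eqref{eq:equation} with boundary value \(f\). The local DN map is the
form
\[
  \DN_\sigma(f,h)=\int_\Omega\sigma\nabla u^f\cdot\nabla u^h\,dx,
  \qquad f,h\in\cF ,
\]
normed as a bilinear form with respect to the norm of
\(H^{1/2}(\partial\Omega)\). It depends real analytically on
\(\sigma\in L^\infty\), since inversion of the Dirichlet operator is analytic.
Its derivative is
\begin{equation}
  \DN'_\sigma[Q](f,h)=\int_\Omega Q\nabla u^f\cdot\nabla u^h\,dx .
  \label{eq:derivative}
\end{equation}

A \emph{partition} \(\cD=\{D_\alpha\}\) is a finite family of disjoint Lipschitz
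domains in \(\Omega\), called cells, whose closures cover \(\overline\Omega\).
It is \emph{polyhedral} if the sets \(\Omega\cap\partial D_\alpha\) lie in
finitely many hyperplanes. The cells need not be convex, and \(\partial\Omega\)
may be curved. A conductivity is \emph{piecewise polynomial} on \(\cD\) if on
each \(D_\alpha\) it equals a symmetric matrix polynomial \(P_\alpha\), which is
then positive definite on \(\overline{D_\alpha}\). Those with
\(\deg P_\alpha\le N_\alpha\) form a convex open subset
\(\cP=\cP(\cD,\{N_\alpha\})\) of a finite-dimensional vector space.

Let \(B\) be an open ball centered on a hyperplane \(H\), and let \(B^\pm\) be
its open halves. The disc \(B\cap H\) is a \emph{face} of the cell \(D\) if
\(B^+\subset D\) and if \(B^-\) either lies in another cell or is disjoint from
\(\Omega\). The face is \emph{interior} in the first case and \emph{exterior} in
the second.

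When working with one hyperplane \(H\), we use Euclidean coordinates
\(x=(x',x_n)\) with \(H=\{x_n=0\}\), and for a symmetric matrix polynomial \(P\)
we write
\begin{equation}
  P|_H=\begin{pmatrix}T&b\\ b^T&c\end{pmatrix},
  \qquad \Delta=\det P|_H,\qquad S_H(P)=cT-bb^T .
  \label{eq:blocks}
\end{equation}
These are polynomials in \(x'\), and \(S_H(P)\) is the Schur form of
\cite{Carstea}. Subscripts and tildes on \(P\) carry over to \(T,b,c,\Delta\).

We say that \(\DN\) is \emph{Lipschitz stable} on an open set
\(\mathcal O\subset\cP\) if for each compact \(\mathcal K\subset\mathcal O\)
there is a constant \(C\) such that
\begin{equation}
  \|\sigma_1-\sigma_2\|_{L^\infty(\Omega)}
  \le C\|\DN_{\sigma_1}-\DN_{\sigma_2}\|,
  \qquad\sigma_1,\sigma_2\in\mathcal K .
  \label{eq:lipschitz}
\end{equation}
The following criterion is well known; see \cite{Bourgeois}.

\begin{lemma}
\label{lem:compactness}
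If \(\DN\) is injective on \(\mathcal O\) and has injective derivative at every
point of \(\mathcal O\), then it is Lipschitz stable on \(\mathcal O\).
\end{lemma}

\begin{proof}
Otherwise there are \(\sigma_k\ne\tau_k\) in \(\mathcal K\) with
\(\|\DN_{\sigma_k}-\DN_{\tau_k}\|/\|\sigma_k-\tau_k\|\to0\). Along a
subsequence both converge, to the same \(\sigma\) by injectivity, and
\((\sigma_k-\tau_k)/\|\sigma_k-\tau_k\|\to Q\ne0\). Then
\(\DN'_\sigma[Q]=0\), a contradiction.
\end{proof}

\subsection{Recovery orders and generic conductivities}

The first theorem restricts the partition as follows.

\begin{definition}
\label{def:order}
Distinct hyperplanes \(H_1,\dots,H_M\) are \emph{linked} by a finite set
\(Z\subset\R^n\) if, for all \(i\ne j\), some point of \(Z\) lies on \(H_i\), on
\(H_j\), and on at least one further \(H_k\).

A \emph{recovery order} is a numbering \(D_1,\dots,D_L\) of the cells, together
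with finite sets \(Z_r\subset\R^n\) and a choice of
\begin{equation}
  M_r\ge\max(3,N_r+2)
  \label{eq:count}
\end{equation}
faces of each \(D_r\), such that:
\begin{enumerate}[label=(\roman*)]
\item each chosen face of \(D_r\) lies in \(\Sigma\) or is shared with some
\(D_s\), \(s<r\);
\item the hyperplanes containing these faces are distinct and linked by \(Z_r\).
\end{enumerate}
We then denote by \(\mathcal A\) the open set of all \(\sigma\in\cP\) such that
\(P_r\) is positive definite on \(Z_r\) for every \(r\).
\end{definition}

A family of at least three hyperplanes is linked if any three of its normals
are independent. It is also linked if all its members pass through one point,
however degenerate the arrangement. If that point lies in \(\overline{D_r}\), as
the apex of a pyramid does, the positivity requirement is automatic.

The second theorem restricts the coefficients instead. For that theorem we
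assume that \(\Sigma\) has a flat piece, and we fix a disc
\(\Gamma_0=B_0\cap H_0\subset\Sigma\) with \(B_0\cap\Omega=B_0^+\).

\begin{definition}
\label{def:generic}
A symmetric matrix polynomial \(P\) of degree exactly \(N\) is \emph{rigid along
\(H\)} if \(N=0\), or if \(N\ge1\) and, in the ring \(\R[x']\):
\begin{enumerate}[label=(R\arabic*)]
\item \(c\) and \(\Delta\) are irreducible, of degrees \(N\) and \(nN\);
\item \(c\) does not divide \(b\cdot\nabla'c\), where \(\nabla'=\nabla_{x'}\).
\end{enumerate}
A piecewise polynomial conductivity on a polyhedral partition is \emph{generic}
if:
\begin{enumerate}[label=(G\arabic*)]
\item \(P_\alpha\) is rigid along the hyperplane of every face of \(D_\alpha\)
that is interior or lies in \(\Gamma_0\);
\item whenever \(D_\alpha\) and \(D_\beta\) share a face in \(H\), the
polynomials \(S_H(P_\alpha)\) and \(S_H(P_\beta)\) are not identical.
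\end{enumerate}
\end{definition}

If \(\nu=e_n\) is the conormal of \(H\), then on \(H\) we have
\(c=P\nu\cdot\nu\) and
\(b\cdot\nabla'c\equiv P\nu\cdot\nabla(P\nu\cdot\nu)\) modulo \(c\). Rigidity is
therefore independent of the coordinates. For the same reason, if \(A\) is an
invertible affine map and \(P\) is rigid along \(H\), then \(A_*P\) is rigid
along \(A(H)\).

\subsection{Main results}

\begin{theorem}
\label{thm:sharp}
Let \(n\ge3\), and let \(\cD\) be a partition with a recovery order. If
\(\sigma_1,\sigma_2\in\mathcal A\) and \(\DN_{\sigma_1}=\DN_{\sigma_2}\), then
\(\sigma_1=\sigma_2\). Moreover, \(\DN\) is Lipschitz stable on \(\mathcal A\).
\end{theorem}

This contains the main theorem of \cite{Carstea} and confirms the expected
count. Indeed, in the notation of that paper, fix one index \(i\) at step \(r\).
The hyperplanes indexed by \(\{i\}\cup J_{r,i}\) are linked by a set consisting
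of one point from each \(W_{r,ijk}\). Theorem \ref{thm:sharp} also needs no
flatness of unused interfaces, and no connectedness or regularity of the
recovered and remaining regions.

\begin{theorem}
\label{thm:generic}
Let \(n\ge3\), and suppose that \(\Sigma\) contains the flat disc \(\Gamma_0\).
\begin{enumerate}[label=(\alph*)]
\item For every polyhedral partition and all degree bounds, the elements of
\(\cP\) that are not generic lie in a proper real algebraic subset.
\item Let \(\sigma_1,\sigma_2\) be generic, of any degrees, on polyhedral
partitions \(\cD_1,\cD_2\). Then \(\DN_{\sigma_1}=\DN_{\sigma_2}\) if and only
if \(\sigma_2=\Phi_*\sigma_1\) for a bi-Lipschitz homeomorphism \(\Phi\) of
\(\overline\Omega\) that is the identity on \(\Sigma\) and maps each cell of
\(\cD_1\) affinely onto a cell of \(\cD_2\).
\item If in addition \(\cD_1=\cD_2\), then \(\DN_{\sigma_1}=\DN_{\sigma_2}\)
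implies \(\sigma_1=\sigma_2\).
\end{enumerate}
\end{theorem}

This applies to every simplicial mesh. By contrast, a mesh with an interior
vertex has no recovery order even in degree zero, because the first simplex of
the star of that vertex is accessible through at most one facet.

An affine map that fixes two distinct hyperplanes pointwise is the identity.
Hence (b) gives both \(\cD_1=\cD_2\) and \(\sigma_1=\sigma_2\) if the cells of
\(\cD_1\) can be ordered as in Definition \ref{def:order}(i) with just two faces
each, lying in distinct hyperplanes.

At the price of a null set, only one of the two conductivities needs to be
restricted.

\begin{corollary}
\label{cor:ae}
Suppose that \(\Sigma\supset\Gamma_0\), and fix any polyhedral partition and any
degree bounds. Then Lebesgue almost every \(\sigma\in\cP\) is the only element
of \(\cP\) with DN map \(\DN_\sigma\). Moreover, \(\DN\) is Lipschitz stable on
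an open subset of \(\cP\) of full measure.
\end{corollary}

\begin{proof}
Let \(d=\dim\cP\). By Theorem \ref{thm:generic}, \(\DN\) is injective off a
relatively closed null set \(\mathcal N\subset\cP\). Let \(r\) be the largest
rank of \(\DN'\) on \(\cP\setminus\mathcal N\), attained at \(\sigma_0\). Choose
\(f_i,h_i\in\cF\) so that \(m(\sigma)=(\DN_\sigma(f_i,h_i))_{i=1}^r\) has rank
\(r\) at \(\sigma_0\). Near \(\sigma_0\) the derivatives of \(m\) and \(\DN\)
have the same kernel. Thus \(\DN\) is locally constant on the
\((d-r)\)-dimensional level sets of \(m\), and injectivity gives \(r=d\).

The analytic function \(\det m'\) is then not identically zero on the connected
set \(\cP\). So
\(\mathcal O=\{\sigma\in\cP\setminus\mathcal N:\det m'(\sigma)\ne0\}\) is open
and has full measure, and Lemma \ref{lem:compactness} applies to it. The set
\(m(\mathcal N)\subset\R^d\) is null. Its preimage in \(\mathcal O\) is null
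too, since \(m\) is a local diffeomorphism there. If \(\sigma\in\mathcal O\)
lies outside this preimage and \(\DN_\tau=\DN_\sigma\) with \(\tau\in\cP\), then
\(\tau\notin\mathcal N\), and hence \(\tau=\sigma\).
\end{proof}

Finally, the count \eqref{eq:count} is optimal. For \(N\le1\) it equals three,
the least size of a linked family.

\begin{proposition}
\label{prop:examples}
Let \(n\ge3\).
\begin{enumerate}[label=(\alph*)]
\item For every \(N\ge2\), the uniqueness assertion of Theorem \ref{thm:sharp},
with all \(N_r=N\), becomes false if \eqref{eq:count} is replaced by
\(M_r\ge N+1\).
\item Let \(\Omega\) be any convex polytope with \(M\) facets, let
\(\cD=\{\Omega\}\) and \(\Sigma=\partial\Omega\), and let \(N\) be the degree
bound. If \(M\le N+1\), then \eqref{eq:lipschitz} fails on every neighborhood of
\(I\) in \(\cP\).
\item In the setting of (b), if \(N\ge M^2-1\), then \(\DN\) is not injective on
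\(\cP\), even among polynomials that are positive definite on a prescribed ball.
\end{enumerate}
\end{proposition}

For \(n\ge4\) the faces in (a) can be chosen in general position, in the sense
that any three normals are independent and no four hyperplanes share a subspace
of codimension three. For \(n=3\) our example uses planes through a common line.
We do not decide whether \(N+1\) planes in general position give uniqueness,
although by (b) they do not give Lipschitz stability. Nor do we decide whether
positivity on \(Z_r\) can be omitted from Theorem \ref{thm:sharp}.

Section \ref{sec:cell} treats a single cell, and Section \ref{sec:extension}
moves the data to interior faces. The two theorems are proved in Section
\ref{sec:proofs} and Proposition \ref{prop:examples} in Section
\ref{sec:examples}. The appendix contains the boundary determination arguments.

\section{Flat-cell recovery}
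\label{sec:cell}

Throughout this section, matrix polynomials are symmetric.

\subsection{The gauge attached to a face}

Let \(P_1,P_2\) be matrix polynomials that are positive definite at a point
\(z\in H\). An \emph{\(H\)-gauge} from \(P_1\) to \(P_2\) at \(z\) is a real
analytic map \(F\), defined near \(z\), that fixes the points of \(H\), has
\(\det DF>0\), and satisfies
\begin{equation}
  (\det DF)\,P_2\circ F=DF\,P_1\,DF^T .
  \label{eq:gauge}
\end{equation}
Such a map preserves the sides of \(H\), and its inverse is an \(H\)-gauge from
\(P_2\) to \(P_1\). Equation \eqref{eq:gauge} says that \(F_*P_1=P_2\).
Equivalently, \(F\) is an isometry between the metrics \(g_1,g_2\) given by
\begin{equation}
  g_j=(\det P_j)^{1/(n-2)}P_j^{-1},\qquad P_j=(\det g_j)^{1/2}g_j^{-1}.
  \label{eq:metric}
\end{equation}

For a vector field \(X\), the infinitesimal form of \eqref{eq:push} is
\[
  \delta_XP=\frac{d}{dt}\Big|_{t=0}(\Id+tX)_*P
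  =DX\,P+P\,DX^T-(\diver X)P-(X\cdot\nabla)P .
\]
For an \(\R^n\)-valued function \(V(x')\), define on \(H\)
\[
  \Theta_P(V)=V(Pe_n)^T+(Pe_n)V^T-(V\cdot e_n)P .
\]
Direct computation gives, for \(k\ge1\),
\begin{equation}
  \Theta_P(V)e_n=cV,\qquad
  \delta_{x_n^kV}P=kx_n^{k-1}\Theta_P(V)+O(x_n^k).
  \label{eq:theta}
\end{equation}

The next lemma is proved in Appendix \ref{app:boundary}. Part (a) is a
localized form of the Lee--Uhlmann theorem, and part (b) is its linearization.

\begin{lemma}
\label{lem:boundary}
Let \(B\) be a ball centered at \(z\in H\), and let \(\Gamma=B\cap H\).
\begin{enumerate}[label=(\alph*)]
\item For \(j=1,2\), let \(W_j\) be a bounded Lipschitz domain with
\(W_j\cap B=B^+\), carrying a conductivity equal to a polynomial \(P_j\) on
\(B^+\). If the two DN forms agree on \(C_c^\infty(\Gamma)\), then there is an
\(H\)-gauge from \(P_1\) to \(P_2\) at \(z\).
\item Let \(W\) be such a domain, with a conductivity equal to a polynomial
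\(P\) on \(B^+\). Let \(Q\) be a bounded symmetric matrix field on \(W\) that is
polynomial on \(B^+\). Suppose that \(\int_WQ\nabla u\cdot\nabla v\,dx=0\) for
all solutions \(u,v\) with boundary values in \(C_c^\infty(\Gamma)\). Then that
polynomial equals \(\delta_XP\), as a formal series in \(x_n\), for some
\[
  X=\sum_{k\ge1}x_n^kV_k(x'),\qquad V_k\in\R[x',1/c]^n .
\]
\end{enumerate}
\end{lemma}

The gauge in (a) has rational coefficients as well.

\begin{lemma}
\label{lem:rational}
Let \(F(x)=x+\sum_{k\ge1}x_n^kV_k(x')\) be an \(H\)-gauge from \(P_1\) to
\(P_2\). Then \(V_k\in\R[x',1/(c_1c_2)]^n\) for every \(k\), and on \(H\)
\begin{gather}
  V_1=\frac{(P_2-P_1)e_n}{c_1},\qquad \det DF=\frac{c_2}{c_1},
  \label{eq:first}\\
  c_1^{n-2}\Delta_1=c_2^{n-2}\Delta_2,\qquad S_H(P_1)=S_H(P_2).
  \label{eq:invariants}
\end{gather}
If \(k\ge2\) and \(V_1=\dots=V_{k-1}=0\), then
\begin{equation}
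  P_2-P_1=kx_n^{k-1}\Theta_{P_1}(V_k)+O(x_n^k).
  \label{eq:leading}
\end{equation}
\end{lemma}

\begin{proof}
Write \(V_1=(w,d-1)\) and \(J=DF|_H=I+V_1e_n^T\). Then \(\det J=d\) and
\(J^Te_n=de_n\). On \(H\), equation \eqref{eq:gauge} reads \(dP_2=JP_1J^T\).
Applying this to \(e_n\) gives \(P_2e_n=JP_1e_n=P_1e_n+c_1V_1\), which is
\eqref{eq:first}. Taking determinants gives the first identity in
\eqref{eq:invariants}. The second follows from
\[
  c_2=dc_1,\qquad b_2=b_1+c_1w,\qquad
  dT_2=T_1+wb_1^T+b_1w^T+c_1ww^T .
\]

Let \(k\ge2\), and compare the coefficients of \(x_n^{k-1}\) in
\eqref{eq:gauge}. No \(V_j\) with \(j>k\) occurs, and \(V_k\) enters only
linearly, through the term \(kx_n^{k-1}V_ke_n^T\) of \(DF\). On the left it
contributes \(kd\,(e_n^TJ^{-1}V_k)P_2=k(V_k\cdot e_n)P_2\). On the right it
contributes \(kV_k(JP_1e_n)^T\) and the transpose of this matrix. Since
\(JP_1e_n=P_2e_n\), we find that \(k\Theta_{P_2}(V_k)\) is a polynomial in
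\(x'\), in \(V_1,\dots,V_{k-1}\), and in their first derivatives. By
\eqref{eq:theta} the same is true of \(c_2V_k\), and induction proves the first
assertion. If \(V_1,\dots,V_{k-1}\) vanish, the same comparison at all orders up
to \(k-1\) gives \eqref{eq:leading}.
\end{proof}

\subsection{Three concurrent hyperplanes share their gauge}

Let \(H_1,\dots,H_M\) be distinct hyperplanes, with \(H_i=\{\ell_i=0\}\) and
\(\ell_i\) affine. We treat two situations together.
\begin{itemize}
\item[(N)] \(P_1,P_2\) are matrix polynomials and \(Q=P_2-P_1\). For each \(i\)
there is an \(H_i\)-gauge from \(P_1\) to \(P_2\) at some point of \(H_i\).
\item[(L)] \(P_1=P_2=P\) and \(Q\) are matrix polynomials. For each \(i\) we
have \(Q=\delta_{X_i}P\), where \(X_i\) is a series along \(H_i\) as in Lemma
\ref{lem:boundary}(b).
\end{itemize}
The pointwise equality in Step 1 below is essentially the three-face lemma of
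\cite{Carstea}. The gain comes from Step 2.

\begin{lemma}
\label{lem:concurrent}
Assume (N) or (L). Let \(P_1,P_2\) be positive definite at \(z\), and suppose
that \(I_z=\{i:z\in H_i\}\) has at least three elements. Then, for \(i\in I_z\),
the restriction \(Q|_{H_i}\) is divisible by
\[
  \pi_i=\prod_{j\in I_z\setminus\{i\}}\ell_j|_{H_i}
\]
in the ring of formal power series on \(H_i\) centered at \(z\).
\end{lemma}

\begin{proof}
Take \(z=0\), and consider only indices in \(I_z\). In case (N), each
coefficient of \eqref{eq:gauge} in the variable normal to \(H_i\) is an identity
between rational functions, by Lemma \ref{lem:rational}. These identities hold
wherever \(c_1c_2\ne0\) on \(H_i\), and in particular near \(0\). Expanding the
\(V_k\) at \(0\) gives \(F_i\in\R[[x]]^n\) that satisfies \eqref{eq:gauge}
formally, with \(F_i-x\) divisible by \(\ell_i\). In case (L) we expand \(X_i\)
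at \(0\) in the same way.

\emph{Step 1: The linear terms are trivial.}
A quadratic form that vanishes on three distinct linear hyperplanes has three
nonproportional linear factors, so it is zero. In case (N), the matrix
\(DF_i(0)\) has positive determinant by \eqref{eq:first}. It is thus an isometry
from \(g_1(0)\) to \(g_2(0)\), and it is the identity on \(H_i\). Hence
\(g_1(0)-g_2(0)\) vanishes on three hyperplanes, and \(P_1(0)=P_2(0)\). Now
\eqref{eq:first} gives \(DF_i(0)=I\). In both cases put \(P_0=P_1(0)\).

In case (L), \(DX_i(0)=v_i\nu_i^T\) for some vector \(v_i\), where \(\nu_i\) is
the unit normal to \(H_i\). Therefore
\[
  Q(0)=v_i(P_0\nu_i)^T+(P_0\nu_i)v_i^T-(v_i\cdot\nu_i)P_0 .
\]
The trace of \(P_0^{-1}Q(0)\) is \((2-n)v_i\cdot\nu_i\), so \(v_i\cdot\nu_i\) is
independent of \(i\). Then so is the quadratic form
\(\xi\mapsto(v_i\cdot\xi)(P_0\nu_i\cdot\xi)\). It vanishes on three distinct
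hyperplanes, and hence \(v_i=0\).

\emph{Step 2: The series do not depend on \(i\).}
Suppose that \(F_i-F_j\), or \(X_i-X_j\), is nonzero, and let \(Y\) be its lowest
homogeneous part. By Step 1 its degree \(m\) is at least two. Subtract the
equations for \(i\) and \(j\) and keep the terms of degree \(m-1\). In both
cases the result is
\[
  DY\,P_0+P_0\,DY^T-(\diver Y)P_0=0 .
\]
After a linear change of variables we may take \(P_0=I\) in this equation. The
trace gives \(\diver Y=0\), since \(n\ne2\). Thus
\(\partial_aY_b+\partial_bY_a=0\), which forces all second derivatives of \(Y\)
to vanish. This contradicts \(m\ge2\).

\emph{Step 3: Divisibility.}
The common series \(F-x\), or \(X\), is divisible by every \(\ell_j\) with
\(j\in I_z\). These are nonassociate primes in \(\R[[x]]\), so it is divisible
by their product. On \(H_i\) we therefore have \(F=x\) and \(DF\equiv I\) modulo
\(\pi_i\), or \(X=0\) and \(DX\equiv0\) modulo \(\pi_i\). Substituting this in
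\eqref{eq:gauge}, or in \(Q=\delta_XP\), proves the lemma.
\end{proof}

\subsection{The one-cell theorem}

\begin{theorem}
\label{thm:cell}
Let \(H_1,\dots,H_M\) be linked by \(Z\), with \(M\ge\max(3,N+2)\). Assume (N)
or (L), with \(P_1,P_2\) positive definite on \(Z\) and \(\deg Q\le N\). Then
\(Q=0\).
\end{theorem}

\begin{proof}
Fix \(i\). Each \(H_i\cap H_j\), \(j\ne i\), is nonempty and so is a hyperplane
of \(H_i\). Group together the indices \(j\) that give the same intersection.
Consider a group of \(m\) indices, one of which is \(j\), and choose
\(z\in Z\cap H_i\cap H_j\) with \(|I_z|\ge3\). The whole group lies in \(I_z\).
By Lemma \ref{lem:concurrent}, \((\ell_j|_{H_i})^m\) divides \(Q|_{H_i}\) as a
power series at \(z\). Taking \(\ell_j|_{H_i}\) as a coordinate shows that it
also divides \(Q|_{H_i}\) as a polynomial.

Different groups give coprime factors, and their degrees add up to \(M-1>N\).
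Hence \(Q|_{H_i}=0\). This holds for all \(i\), so \(\ell_1\cdots\ell_M\)
divides \(Q\), and \(Q=0\).
\end{proof}

\subsection{One face and a rigid polynomial}

Affine maps that fix \(H\) preserve the degree of a polynomial conductivity, so
the gauge at a single flat face cannot always be the identity; compare the
half-space example in \cite{ADG}. For a rigid polynomial there is no other
ambiguity. No positivity away from the face is needed here.

\begin{theorem}
\label{thm:affine}
Let \(P\) be rigid along \(H\), and let \(\deg\widetilde P\le\deg P\). Then
every \(H\)-gauge \(F\) from \(P\) to \(\widetilde P\) is affine.
\end{theorem}

\begin{proof}
Let \(N=\deg P\). If \(N=0\), then \(F\) is an isometry between constant
metrics, and so it is affine. Let \(N\ge1\). The ring \(\R[x']/(c)\) is an
integral domain; let \(\Bbbk\) be its field of fractions. Over \(\Bbbk\) we have
\(\Delta\ne0\) by (R1), and \(b\ne0\) by (R2).

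\emph{Step 1: Reduction to two cases.}
By \eqref{eq:invariants}, the irreducible polynomial \(\Delta\) divides
\(\tilde c^{\,n-2}\widetilde\Delta\). Since \(\deg\tilde c<nN\) and
\(\deg\widetilde\Delta\le nN\), the polynomial \(\widetilde\Delta\) is a
constant multiple of \(\Delta\). It follows that \(\tilde c=dc\) for a constant
\(d>0\). Equality of the Schur forms now gives \(\tilde b\tilde b^T=bb^T\) over
\(\Bbbk\), so \(\tilde b=\pm b\) over \(\Bbbk\). Thus \(\tilde b=\pm b+cw\),
where \(w\) is constant because \(\deg c=N\).

Let \(Ax=x+x_n(w,d-1)\). Replace \(F\) by \(A^{-1}\circ F\) and \(\widetilde P\)
by \((A^{-1})_*\widetilde P\). By \eqref{eq:first} and \eqref{eq:invariants} we
then have \(\tilde c=c\), \(\tilde b=\pm b\), \(\widetilde\Delta=\Delta\), and
\(\det DF=1\) on \(H\). According to the sign,
\[
  V_1=0\qquad\text{or}\qquad V_1=(-2b/c,\,0).
\]

\emph{Step 2: The second case is impossible.}
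In that case \(F_n=x_n+v(x')x_n^2+O(x_n^3)\) for some \(v\). Put
\(\kappa=\partial_n\det DF|_H\). We use three consequences of \eqref{eq:gauge}:
\begin{align*}
  \diver(P\nabla F_n)&=(\det DF)\,(\diver(\widetilde Pe_n))\circ F,\\
  \det P&=(\det DF)^{n-2}\,(\det\widetilde P)\circ F,\\
  P\nabla F_n\cdot\nabla F_n&=(\det DF)\,\widetilde P_{nn}\circ F .
\end{align*}
The first is the transformation law of the conductivity operator, applied to
the last coordinate function. The other two are the determinant and the last
diagonal entry of \eqref{eq:gauge}. Restrict the first identity to \(H\), and
apply \(\partial_n\) to the other two before restricting them. This gives
\begin{align*}
  \diver(Pe_n)+2cv&=\diver(\widetilde Pe_n),\\
  \partial_n\det P&=(n-2)\kappa\Delta+\partial_n\det\widetilde P
     -2\,b\cdot\nabla'\Delta/c,\\
  \partial_nP_{nn}+4cv&=c\kappa+\partial_n\widetilde P_{nn}
     -2\,b\cdot\nabla'c/c .
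\end{align*}
By the first line \(cv\) is a polynomial, and by the second \(c\kappa\Delta\) is
a polynomial. Multiplying the third by \(\Delta\), we see that \(c\) divides
\(\Delta\,(b\cdot\nabla'c)\). This contradicts (R1) and (R2).

\emph{Step 3: In the first case \(F\) is the identity.}
Otherwise let \(k\ge2\) be minimal with \(V_k\ne0\). By \eqref{eq:leading},
\(\Theta_P(V_k)\) is a matrix polynomial of degree at most \(N-k+1\). Hence
\(Y=cV_k=\Theta_P(V_k)e_n\) is a polynomial vector of degree less than \(N\).
Since \(\Theta_P(Y)=c\,\Theta_P(V_k)\), we have
\[
  (Y\cdot e_n)P=Y(Pe_n)^T+(Pe_n)Y^T\qquad\text{over }\Bbbk .
\]
The right side has rank at most two, while \(P\) has rank \(n\ge3\) over
\(\Bbbk\). So both sides vanish. As \(Pe_n\ne0\) over \(\Bbbk\), this forces
\(Y=0\) over \(\Bbbk\). Thus \(c\) divides \(Y\), and comparison of degrees gives
\(Y=0\), a contradiction.
\end{proof}

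\begin{lemma}
\label{lem:rigid-generic}
Let \(N\ge1\). Among matrix polynomials of degree at most \(N\), all those
outside a proper algebraic subset have degree \(N\) and are rigid along \(H\).
\end{lemma}

\begin{proof}
Among complex polynomials of degree at most \(m\), those that are reducible or
have smaller degree form an algebraic set. This follows by homogenizing, since
the multiplication maps between projective spaces of forms have Zariski closed
images. To deal with (R1) it is therefore enough to give one example with \(c\)
irreducible over \(\mathbb C\) of degree \(N\), and one with \(\Delta\)
irreducible over \(\mathbb C\) of degree \(nN\).

For the first, take \(c=x_1^N-x_2\). For the second, let \(C\) be the
\(n\times n\) matrix with ones on the superdiagonal, \(x_2\) in position
\((n,1)\), and zeros elsewhere. Let \(R\) be the permutation matrix that reverses
the order of the coordinates. Then \(R(x_1^NI-C)\) is symmetric, and its
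determinant is \(\pm(x_1^{nN}-x_2)\).

If \(\deg c=N\) and (R2) fails, then the linear map
\((q,t)\mapsto qc-t\,b\cdot\nabla'c\), defined for \(\deg q\le N-1\) and
\(t\in\R\), has a nontrivial kernel. This is an algebraic condition on \(P\). It
is violated when \(c=x_1^N-x_2\) and \(b=e_2\).
\end{proof}

\section{Inner extension of the local DN map}
\label{sec:extension}

The passage from boundary data to Green operators, and from these to an interior
DN map, follows the scheme of \cite{Ikehata,CHN,Carstea}. We make two changes.
The conductivities are allowed to differ by a change of variables in the region
already treated, and only a small half-ball is removed from the domain.

Conductivities on \(\Omega\) are piecewise polynomial in this section. We write
\(\cG\psi\in H^1_0(\Omega)\) for the solution of
\(-\diver(\sigma\nabla w)=\psi\), and \(u^f_j,\cG_j\) for the objects belonging
to \(\sigma_j\). A function \(w\in H^1(B^+)\) has \emph{zero Cauchy data} on an
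exterior face \(B\cap H\) if its trace there vanishes and
\(\int_{B^+}\sigma\nabla w\cdot\nabla\phi\,dx=0\) for all
\(\phi\in C_c^\infty(B)\). If the face lies in \(\Sigma\), we write \(u^\phi\)
for the solution with the same boundary value as \(\phi\). Then
\(\phi-u^\phi\in H^1_0(\Omega)\), and so
\begin{equation}
  \int_\Omega\sigma\nabla\cG\psi\cdot\nabla\phi\,dx
  =\int_\Omega\psi\,(\phi-u^\phi)\,dx .
  \label{eq:flux}
\end{equation}

\subsection{Unique continuation and separation of points}

Recall that removing a relatively closed set of zero \((n-1)\)-dimensional
measure does not disconnect a domain in \(\R^n\).

\begin{lemma}
\label{lem:ucp}
Let \(U\subset\Omega\) be open and connected, and let
\(w\in H^1_{\mathrm{loc}}(U)\) solve \(\diver(\sigma\nabla w)=0\). Suppose that
\(w\) vanishes on a nonempty open set, or that \(U\) contains the half-ball of
an exterior face on which \(w\) has zero Cauchy data. Then \(w=0\) in \(U\).
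\end{lemma}

\begin{proof}
In the second case, the extension of \(w\) by zero solves an elliptic equation
with polynomial coefficients near the center of the face. It is analytic there,
so it vanishes there. This reduces the second case to the first.

Let \(E\) be the set of points lying in the closures of at least three cells. A
Lipschitz domain has density \(1/2\) at almost every boundary point, so \(E\) has
zero \((n-1)\)-dimensional measure and \(U\setminus E\) is connected. Let \(O\)
be the largest open set on which \(w=0\). It suffices to show that every
\(x\in\overline O\cap(U\setminus E)\) belongs to \(O\).

If \(x\) lies in a cell, this follows from analyticity. Otherwise exactly two
cells \(D_\alpha,D_\beta\) touch \(x\), and we may assume that \(O\cap D_\alpha\)
accumulates at \(x\). The point \(x\) has arbitrarily small neighborhoods that
meet \(D_\alpha\) in a connected set, so \(w=0\) in \(D_\alpha\) near \(x\). Then
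\(\diver(P_\beta\nabla w)=0\) in a full ball about \(x\), and analyticity gives
\(x\in O\).
\end{proof}

The solutions \(u^f\), \(f\in\cF\), are continuous on \(\overline\Omega\) and
obey the strong maximum principle \cite[Chapter 8]{GT}. Following the Poisson
embedding method of Lassas, Liimatainen and Salo \cite{LLS}, we label points by
\[
  \Pi_j(x)=\bigl(u_j^f(x)\bigr)_{f\in\cF},\qquad x\in\overline\Omega .
\]

\begin{lemma}
\label{lem:poisson}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item If \(\Sigma\) contains a face of the partition of \(\sigma_j\), then
\(\Pi_j\) is injective on \(\Omega\).
\item If \(\Pi_1(x)=\Pi_2(y)\), then \(x\in\Omega\) if and only if
\(y\in\Omega\). If moreover \(x\in\Sigma\), then \(y=x\).
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We omit \(j\). Given \(x\ne y\) in \(\Omega\), let \(K\subset\Omega\) be the
union of small disjoint closed balls centered at these points. Choose
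\(\chi\in C_c^\infty(\Omega)\) equal to one near the first ball and to zero near
the second. Suppose that \(\psi\in L^2(K)\) is orthogonal to all \(u^f\). By
\eqref{eq:flux}, \(\cG\psi\) has zero Cauchy data on a small face in \(\Sigma\).
By Lemma \ref{lem:ucp} it vanishes on \(\Omega\setminus K\), so
\(\int\psi\chi=\int\sigma\nabla\cG\psi\cdot\nabla\chi=0\). Hence \(\chi|_K\) is
an \(L^2(K)\) limit of solutions \(u^f\). Interior \(L^\infty\) estimates give
convergence at \(x\) and \(y\), and so some \(u^f\) separates these points.

(b) For any boundary point there is a nonzero \(f\ge0\) in \(\cF\) that vanishes
at it, and both \(u_1^f\) and \(u_2^f\) are positive in \(\Omega\). This proves
the first claim. If \(x\in\Sigma\), we get \(y\in\partial\Omega\) and
\(f(x)=f(y)\) for all \(f\in\cF\), so \(y=x\).
\end{proof}

\subsection{From the boundary to an interior face}

\begin{lemma}
\label{lem:transfer}
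Assume \(\DN_{\sigma_1}=\DN_{\sigma_2}\). Let \(U\subset\Omega\) be open and
connected, and let it contain the half-ball \(B^+\) of a face
\(\Gamma\subset\Sigma\) of the partition of \(\sigma_1\). Let
\(\Phi:U\to\Omega\) be injective and locally bi-Lipschitz, with
\(\Phi_*\sigma_1=\sigma_2\) on \(\Phi(U)\). Suppose that \(\Phi\) agrees on
\(B^+\) with an affine map \(A\) that fixes \(\Gamma\) pointwise. Then, in \(U\),
\[
  u_1^f=u_2^f\circ\Phi\quad(f\in\cF),\qquad
  \cG_1\psi=(\cG_2\Phi_*\psi)\circ\Phi\quad(\psi\in C_c^\infty(U)),
\]
where \(\Phi_*\psi=(\psi/|\det D\Phi|)\circ\Phi^{-1}\), extended by zero.
\end{lemma}

\begin{proof}
In each identity the difference of the two sides solves the homogeneous
\(\sigma_1\)-equation in \(U\) and has zero trace on \(\Gamma\). By Lemma
\ref{lem:ucp} it suffices to compare fluxes. Let \(\phi\) be a smooth function
supported close to the center of \(B\), and put \(\tilde\phi=\phi\circ A^{-1}\).
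These functions have the same trace on \(\partial\Omega\), and
\(\tilde\phi\circ\Phi=\phi\) on \(U\) because \(\Phi\) is injective. A change of
variables gives
\[
  \int_{B^+}\sigma_1\nabla(u_2^f\circ\Phi)\cdot\nabla\phi
  =\int_\Omega\sigma_2\nabla u_2^f\cdot\nabla\tilde\phi
  =\DN_{\sigma_2}(f,\phi)
  =\int_{B^+}\sigma_1\nabla u_1^f\cdot\nabla\phi .
\]
This proves the first identity. Using it together with \eqref{eq:flux}, we get
\begin{align*}
  \int_{B^+}\sigma_1\nabla\bigl((\cG_2\Phi_*\psi)\circ\Phi\bigr)\cdot\nabla\phi
  &=\int_\Omega(\Phi_*\psi)(\tilde\phi-u_2^\phi)\\
  &=\int_U\psi(\phi-u_1^\phi)
  =\int_{B^+}\sigma_1\nabla\cG_1\psi\cdot\nabla\phi ,
\end{align*}
which proves the second.
\end{proof}

\begin{proposition}
\label{prop:inner}
Let \(\sigma_j\) be a conductivity on a bounded Lipschitz domain \(\Omega_j\),
with Green operator \(\cG_j\), \(j=1,2\). Let \(K\) be an open half-ball with
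\(\overline K\subset\Omega_1\cap\Omega_2\). Suppose that \(\sigma_1=\sigma_2\) in
\(K\), and that \(\cG_1\psi=\cG_2\psi\) in \(K\) for all
\(\psi\in C_c^\infty(K)\). Then the DN forms of the Lipschitz domains
\(W_j=\Omega_j\setminus\overline K\) agree on data supported in \(\partial K\).
\end{proposition}

\begin{proof}
For \(v\in H^1(K)\), let \(\mathcal E_j(v,v)\) be the least energy
\(\int_{\Omega_j}\sigma_j\nabla w\cdot\nabla w\) of an extension
\(w\in H^1_0(\Omega_j)\) of \(v\). This defines an inner product on \(H^1(K)\)
equivalent to the usual one. The minimizers are the functions that are
orthogonal, in energy, to all functions vanishing on \(K\). Each \(\cG_j\psi\)
with \(\psi\in C_c^\infty(K)\) is such a function, so
\[
  \mathcal E_j(\cG_j\psi|_K,v)=\int_K\psi v\,dx,\qquad v\in H^1(K).
\]
In particular the functions \(\cG_j\psi|_K\) are dense in \(H^1(K)\). They do not
depend on \(j\), and hence \(\mathcal E_1=\mathcal E_2\). Subtracting the common
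term \(\int_K\sigma_j\nabla v\cdot\nabla v\) from \(\mathcal E_j(v,v)\) leaves the
energy of the solution in \(W_j\) with data \(v\) on \(\partial K\) and zero on
\(\partial\Omega_j\).
\end{proof}

The linearized statement is as follows.

\begin{proposition}
\label{prop:inner-linear}
Let \(Q\) be a bounded symmetric matrix field with \(\DN'_\sigma[Q]=0\). Suppose
that \(Q=0\) a.e.\ on a connected open set \(U\subset\Omega\) that contains the
half-ball of a face in \(\Sigma\). Let \(K\subset U\) be an open half-ball with
\(\overline K\subset\Omega\), and let \(W=\Omega\setminus\overline K\). Then
\(\int_WQ\nabla u\cdot\nabla v\,dx=0\) for all solutions \(u,v\in H^1(W)\) that
vanish on \(\partial\Omega\).
\end{proposition}

\begin{proof}
Write \(q(u,v)=\int_\Omega Q\nabla u\cdot\nabla v\). We claim that if
\(u\in H^1(\Omega)\) and \(q(u,u^h)=0\) for all \(h\in\cF\), then
\(q(u,\cG\psi)=0\) for all \(\psi\in C_c^\infty(K)\). Define
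\(w\in H^1_0(\Omega)\) by \(\int\sigma\nabla w\cdot\nabla\phi=q(u,\phi)\) for
\(\phi\in H^1_0(\Omega)\). It solves the homogeneous equation in \(U\). If
\(\phi\) is a test function in the ball of the given face, then
\[
  \int_\Omega\sigma\nabla w\cdot\nabla\phi
  =\int_\Omega\sigma\nabla w\cdot\nabla(\phi-u^\phi)
  =q(u,\phi)-q(u,u^\phi)=0 .
\]
So \(w=0\) in \(U\) by Lemma \ref{lem:ucp}, and \(q(u,\cG\psi)=\int\psi w=0\).

Apply the claim to \(u=u^f\), and then to \(u=\cG\psi'\) with
\(\psi'\in C_c^\infty(K)\). It follows that \(q\) vanishes on pairs of elements
of the closure of \(\cG C_c^\infty(K)\) in \(H^1_0(\Omega)\). This closure is the
orthogonal complement, in energy, of the functions that vanish on \(K\). It
therefore contains every \(H^1_0(\Omega)\) extension of a solution in \(W\).
Since \(Q=0\) on \(K\), the proposition follows.
\end{proof}

\section{Proofs of the main theorems}
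\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Let \(\DN_{\sigma_1}=\DN_{\sigma_2}\), and assume inductively that
\(\sigma_1=\sigma_2\) on \(D_s\) for all \(s<r\). Let \(\Gamma\subset H\) be a
chosen face of \(D_r\). We claim that there is an \(H\)-gauge between the two
polynomials belonging to \(D_r\). If \(\Gamma\subset\Sigma\), this is Lemma
\ref{lem:boundary}(a).

Suppose that \(\Gamma\) is shared with \(D_s\), \(s<r\). Starting from \(D_s\),
pass through chosen faces to cells of smaller index until a cell with a chosen
face in \(\Sigma\) is reached. Let \(U\) be the union of the cells visited and
the faces crossed. It is open and connected, and \(\sigma_1=\sigma_2\) a.e.\ in
\(U\). Let \(K\subset D_s\) be a small half-ball with flat side in \(\Gamma\).
Lemma \ref{lem:transfer}, with \(\Phi=\Id\), and Proposition \ref{prop:inner}
show that the two DN forms of \(\Omega\setminus\overline K\) agree on that flat
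side. The claim again follows from Lemma \ref{lem:boundary}(a).

Case (N) of Theorem \ref{thm:cell} now gives \(\sigma_1=\sigma_2\) on \(D_r\).
This proves uniqueness.

Next let \(\sigma\in\mathcal A\), and let \(Q\) be piecewise polynomial within
the degree bounds, with \(\DN'_\sigma[Q]=0\). Assume that \(Q=0\) on \(D_s\) for
\(s<r\). The hypothesis of Lemma \ref{lem:boundary}(b) holds at each chosen face
of \(D_r\). For faces in \(\Sigma\) it is \eqref{eq:derivative}. For the others it
follows from Proposition \ref{prop:inner-linear}, with \(U\) and \(K\) as above.
Case (L) of Theorem \ref{thm:cell} gives \(Q=0\) on \(D_r\). Thus
\(\DN'_\sigma\) is injective, and Lemma \ref{lem:compactness} gives the
stability estimate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:generic}]
Only finitely many hyperplanes occur in (G1) and (G2). Condition (G1) holds off a
proper algebraic set by Lemma \ref{lem:rigid-generic}. The identity
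\(S_H(P_\alpha)=S_H(P_\beta)\) is algebraic and fails for \(P_\alpha=I\),
\(P_\beta=2I\). This proves (a). The ``if'' part of (b) is the invariance under
\eqref{eq:push}.

Assume now that \(\DN_{\sigma_1}=\DN_{\sigma_2}\). For \(j=1,2\), choose finitely
many hyperplanes that cover the interfaces of \(\cD_j\), and let \(E_j\) be the
union of their pairwise intersections. Every point of \(\Omega\setminus E_j\)
lies in a cell of \(\cD_j\) or is the center of an interior face. Cells and
polynomials belonging to \(\sigma_2\) will carry a tilde. Note that an
\(H\)-gauge between two polynomials that are both rigid along \(H\) is affine,
since Theorem \ref{thm:affine} applies either to it or to its inverse.

\emph{Step 1: Definition of \(\Phi\).}
Let \(U_0\) be the set of points of \(\Omega\) that have a neighborhood on which
there is a bi-Lipschitz map \(\Phi\) into \(\Omega\) with
\begin{equation}
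  \Phi_*\sigma_1=\sigma_2,\qquad \Pi_2\circ\Phi=\Pi_1 .
  \label{eq:match}
\end{equation}
Choose a small half-ball \(B^+\) with flat side in \(\Gamma_0\) that lies in one
cell of each partition. By Lemma \ref{lem:poisson}(a), the local maps in
\eqref{eq:match} agree on overlaps and define an injective map \(\Phi\) on the
open set \(U_0\).

Lemma \ref{lem:boundary}(a) and (G1) give an affine \(H_0\)-gauge \(A_0\) between
the two polynomials on \(B^+\). After shrinking \(B^+\), Lemma
\ref{lem:transfer} shows that \(B^+\subset U_0\) and \(\Phi=A_0\) there. Let
\(U\) be the component of \(U_0\) that contains \(B^+\). Then Lemma
\ref{lem:transfer} applies to \((U,\Phi)\). Interchanging \(\sigma_1\) and
\(\sigma_2\) replaces this pair by \((\Phi(U),\Phi^{-1})\).

\emph{Step 2: Looking across a hyperplane.}
Let \(A\) be an invertible affine map, and let
\(B\subset\Omega\cap A^{-1}\Omega\) be a ball centered at \(z\in H\). Suppose
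that \(B^-\subset U\) and \(\Phi=A\) on \(B^-\), and that \(\sigma_1\) and
\((A^{-1})_*\sigma_2\) equal polynomials \(R_1\) and \(R_2\) on \(B^+\). We claim
that there is an \(H\)-gauge from \(R_1\) to \(R_2\) at \(z\).

Indeed, the Green operator of \((A^{-1})_*\sigma_2\) on \(A^{-1}\Omega\) is
\(\psi\mapsto(\cG_2A_*\psi)\circ A\). By Lemma \ref{lem:transfer}, Proposition
\ref{prop:inner} applies to the domains \(\Omega\) and \(A^{-1}\Omega\) and to a
smaller concentric half-ball \(K\subset B^-\). The claim follows from Lemma
\ref{lem:boundary}(a).

\emph{Step 3: Filling a cell.}
Let \(D\in\cD_1\) and \(\widetilde D\in\cD_2\) have polynomials \(P\) and
\(\widetilde P\). Suppose that \(\Phi\) equals an affine map \(A\) on a ball
\(V\subset U\cap D\), with \(A(V)\subset\widetilde D\). We show that
\begin{equation}
  D\subset U,\qquad \Phi=A\text{ on }D,\qquad A(D)=\widetilde D .
  \label{eq:filled}
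\end{equation}
Clearly \(A_*P=\widetilde P\). Let \(C\) be the component of
\(D\cap A^{-1}\widetilde D\) that contains \(V\). The functions
\(u_1^f-u_2^f\circ A\) are analytic on \(C\) and vanish on \(V\). Hence
\(C\subset U\) and \(\Phi=A\) on \(C\).

Suppose that there is a point \(z\in\partial C\cap A^{-1}\widetilde D\) outside
\(E_1\). Then \(z\in\partial D\). By continuity \(\Pi_1(z)=\Pi_2(Az)\), so
\(z\in\Omega\) by Lemma \ref{lem:poisson}(b). Thus \(z\) is the center of a face,
in some hyperplane \(H\), that \(D\) shares with another cell \(D_\beta\). Take
the ball of this face so small that it lies in \(A^{-1}\widetilde D\). Its half
in \(D\) meets \(C\), and so it lies in \(C\). Step 2 applies with
\(R_1=P_\beta\) and \(R_2=(A^{-1})_*\widetilde P=P\). By \eqref{eq:invariants} we
get \(S_H(P_\beta)=S_H(P)\), which contradicts (G2).

Consequently \(C\setminus E_1\) is open and closed in the connected set
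\(A^{-1}\widetilde D\setminus E_1\). So \(A^{-1}\widetilde D\) lies in the
interior of \(\overline D\), which is \(D\). Interchanging the two
conductivities gives \(A(D)\subset\widetilde D\). Hence \(C=D\), and
\eqref{eq:filled} holds.

\emph{Step 4: Passing to a neighboring cell.}
Assume \eqref{eq:filled}, and let \(D_\beta\) share a face in \(H\) with \(D\).
Choose \(z\) in this face with \(Az\notin E_2\). By Lemma \ref{lem:poisson}(b),
\(Az\in\Omega\cap\partial\widetilde D\). So \(Az\) is the center of a face in
\(A(H)\) that \(\widetilde D\) shares with a cell \(\widetilde D_\gamma\). Step 2
gives an \(H\)-gauge \(F\) from \(P_\beta\) to
\((A^{-1})_*\widetilde P_\gamma\). Both polynomials are rigid along \(H\), so
\(F\) is affine.

On a small ball about \(z\), define \(\Psi=A\) on the side of \(D\) and
\(\Psi=A\circ F\) on the side of \(D_\beta\). This map is bi-Lipschitz and
satisfies \(\Psi_*\sigma_1=\sigma_2\). The functions \(u_1^f-u_2^f\circ\Psi\)
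solve the \(\sigma_1\)-equation in the ball and vanish on half of it. By Lemma
\ref{lem:ucp} they vanish on all of it. So the ball lies in \(U\), and
\(\Phi=\Psi\) there. By Step 3, \eqref{eq:filled} holds for \(D_\beta\),
\(\widetilde D_\gamma\) and \(A\circ F\).

\emph{Step 5: Proof of (b).}
Since \(\Omega\setminus E_1\) is connected, any two cells of \(\cD_1\) are joined
by a chain of cells that share faces. By Steps 1, 3 and 4, each \(D_\alpha\)
lies in \(U\), and \(\Phi\) maps it onto a cell of \(\cD_2\) by an affine map
\(A_\alpha\). By symmetry this is a bijection between the two sets of cells.

For \(x\in\overline{D_\alpha}\) we have \(\Pi_2(A_\alpha x)=\Pi_1(x)\). If also
\(x\in\Omega\), Lemma \ref{lem:poisson} shows that \(A_\alpha x\) lies in
\(\Omega\) and does not depend on \(\alpha\). Thus the maps \(A_\alpha\) fit
together to a continuous map of \(\Omega\) into itself, and so do their
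inverses. A continuous map with finitely many affine pieces on a bounded
Lipschitz domain is Lipschitz. We obtain a bi-Lipschitz homeomorphism \(\Phi\) of
\(\overline\Omega\) that satisfies \eqref{eq:match}. It is the identity on
\(\Sigma\) by Lemma \ref{lem:poisson}(b).

\emph{Step 6: Proof of (c).}
Suppose that an affine map \(A\) fixes \(\{x_n=0\}\) pointwise, preserves its
sides, and maps a nonempty bounded open set onto itself. Then \(\det DA=1\), so
\(Ax=x+x_nw\) with \(w\cdot e_n=0\). The iterates \(A^kx=x+kx_nw\) are bounded on
that set, and hence \(A=\Id\).

If \(\cD_1=\cD_2\), then \(A_0\) maps the cell of Step 1 onto itself, so
\(A_0=\Id\). If \(A=\Id\) in Step 4, then \(\widetilde D_\gamma=D_\beta\). So
\(F\) maps \(D_\beta\) onto itself, and \(F=\Id\). By induction along chains of
cells, \(\Phi=\Id\).
\end{proof}

\section{Sharpness of the number of faces}
\label{sec:examples}

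\begin{proof}[Proof of Proposition \ref{prop:examples}(a)]
We construct a gauge on a periodic cylinder and then bend the cylinder into a
polygonal ring.

Choose \(N+1\) distinct linked hyperplanes \(H_i'\subset\R^{n-1}\). They may all
pass through one point or, if \(n\ge4\), be in general position. Let \(p(x')\) be
the product of their defining affine functions. Let \(\omega\subset\R^{n-1}\) be
a large ball from which \(N+1\) small disjoint closed cubes have been removed,
the \(i\)th cube having an open facet \(\gamma_i\subset H_i'\). Put
\[
  P_\pm=\begin{pmatrix}I_{n-1}&\pm\eps\nabla'p\\
  \pm\eps(\nabla'p)^T&1\end{pmatrix},
  \qquad F(x',t)=(x',t+2\eps p(x')).
\]
The polynomials \(P_\pm\) are different and have degree \(N\). For small
\(\eps>0\) they are positive definite for \(x'\) in any prescribed bounded set.
Matrix multiplication gives \(F_*P_-=P_+\). For every \(a>0\), these objects
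descend to \(\omega\times(\R/a\mathbb Z)\), where \(F\) is a diffeomorphism that
fixes the sets \(\gamma_i\times(\R/a\mathbb Z)\) pointwise.

Write \(x'=(r,y)\) with \(r\in\R\) and \(y\in\R^{n-2}\). Let \(v_0,\dots,v_7\) be
the vertices of a large dilate of the U-shaped polygon
\[
  (0,0),\ (3,0),\ (3,2),\ (2,2),\ (2,1),\ (1,1),\ (1,2),\ (0,2),
\]
with indices taken modulo eight. Let \(\tau_k\) and \(\nu_k\) be the unit tangent
and outer normal of the side from \(v_{k-1}\) to \(v_k\). The parallel polygon at
signed distance \(r\) has vertices \(v_k(r)=v_k+r(\nu_k+\nu_{k+1})\). If the
dilation is large enough, these polygons are simple and mutually disjoint for
\(r\) in the range occurring in \(\overline\omega\). Their side lengths are
\(l_k(r)=l_k(0)+\kappa_kr\). Here \(\kappa_k=2\) for a side with two convex
corners and \(\kappa_k=-2\) for the side with two reflex corners. We can
therefore choose \(\lambda_k>0\) with \(\sum_{k=1}^8\lambda_k\kappa_k=0\). Put
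\(a_k(r)=\sum_{j=1}^k\lambda_jl_j(r)\) for \(0\le k\le8\). Then \(a=a_8(r)\) does
not depend on \(r\). Define
\[
  \Psi(r,y,t)=\Bigl(v_{k-1}(r)+\frac{t-a_{k-1}(r)}{\lambda_k}\,\tau_k,\ y\Bigr),
  \qquad a_{k-1}(r)\le t\le a_k(r).
\]
This is a bi-Lipschitz map of \(\omega\times(\R/a\mathbb Z)\) onto a bounded
domain \(\Omega\subset\R^n\). It is affine on each of eight pieces, and we take
their images as the cells.

Each cell is, locally and up to an affine map, the product of \(\omega\) with a
line or a half-line, so it is a Lipschitz domain. Near the \(k\)th corner,
\(\Omega=\{(\zeta,y):(\rho(\zeta),y)\in\omega\}\), where \(\rho\) is the maximum
or the minimum of \((\zeta-v_k)\cdot\nu_k\) and \((\zeta-v_k)\cdot\nu_{k+1}\). We
have \(\rho(\zeta+s(\nu_k+\nu_{k+1}))=\rho(\zeta)+s\). So where \(\omega\) lies
above a Lipschitz graph in a direction \((e_r,e_y)\), the set \(\Omega\) does so
in the direction \((e_r(\nu_k+\nu_{k+1}),e_y)\). Thus \(\Omega\) is a Lipschitz
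domain.

Let \(\Sigma\) be the image of \(\bigcup_i\gamma_i\times(\R/a\mathbb Z)\). Every
cell has \(N+1\) faces in \(\Sigma\). They lie in affine images of the
hyperplanes \(H_i'\times\R\), which are linked. The conductivities
\(\Psi_*P_\pm\) are different and piecewise polynomial of degree \(N\), and for
small \(\eps\) their pieces are positive definite on the linking sets. They are
related by \(\Psi\circ F\circ\Psi^{-1}\), which fixes \(\Sigma\). Hence their DN
maps coincide.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:examples}(b) and (c)]
Let \(p\) be the product of the affine functions that define the facets. Choose
coordinates in which \(e_n\) is parallel to no facet, and put \(X=pe_n\). For
small \(|\eps|\), the map \(F_\eps=\Id+\eps X\) is a diffeomorphism of
\(\overline\Omega\) that fixes the boundary.

(b) Differentiating \(\DN_{(F_\eps)_*I}=\DN_I\) gives \(\DN'_I[Q]=0\) for
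\(Q=\delta_XI\). This matrix has degree \(M-1\le N\), and it is nonzero because
\(Qe_n=\nabla p\). Therefore \(\|\DN_{I+tQ}-\DN_I\|=O(t^2)\), and
\eqref{eq:lipschitz} fails.

(c) Write \(F=F_\eps=(x',\psi(x))\), where \(\psi=x_n+\eps p\) and \(\eps>0\).
The polynomial \(t\mapsto\partial_n\psi(y',t)\) has degree \(M-1\) and constant
leading coefficient. Let \(t_j(y')\) be its complex roots, and set
\[
  q(y)=\prod_{j=1}^{M-1}\bigl(\psi(y',t_j(y'))-y_n\bigr).
\]
This is a real polynomial, since it is symmetric in the roots. As
\(t_j(y')=O(1+|y'|)\), both \(q\) and \(q\circ F\) have degree at most
\(M(M-1)\). The \(j\)th factor of \(q(F(x))\) is \(t_j-x_n\) times a fixed
polynomial in \((x,t_j)\). Hence \(q\circ F\) is divisible by
\(\partial_n\psi=\det DF\).

At a root we have \(\partial_np=-1/\eps\). So, as \(\eps\to0\) and uniformly for
bounded \(y'\), we have \(|t_j|\to\infty\) and
\[
  \psi(y',t_j)=t_j-\frac{p(y',t_j)}{\partial_np(y',t_j)}
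  =\Bigl(1-\frac1M+o(1)\Bigr)t_j .
\]
For small \(\eps\), therefore, \(q\) has no zero in a given large ball. Change
its sign if necessary to make it positive there. Now put
\[
  \sigma_2=qI,\qquad
  \sigma_1=(F^{-1})_*\sigma_2=\frac{q\circ F}{\det DF}\,\adj(DF)\adj(DF)^T .
\]
Both are polynomials of degree at most \(M(M-1)+(M-1)=M^2-1\). For small
\(\eps\) they are positive definite on \(\overline\Omega\) and on the prescribed
ball, and they have the same DN map. Since \(\nabla'p\not\equiv0\), the map \(F\)
is not conformal. So \(\sigma_1\) is not scalar, and \(\sigma_1\ne\sigma_2\).
\end{proof}

\appendix

\section{Details of the boundary determination}
\label{app:boundary}

We prove Lemma \ref{lem:boundary}. Take \(z=0\) and \(B^+=B\cap\{x_n>0\}\).

\subsection{The nonlinear statement}

We use the following theorem of Lee and Uhlmann \cite[Section 1]{LeeU}. Let
\(g\) be a smooth metric on a compact manifold with boundary, of dimension
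\(n\ge3\). Its DN map is a classical pseudodifferential operator, and the full
symbol over an open boundary set determines the Taylor series of \(g\), in
boundary normal coordinates, at the points of that set. Here the DN map includes
the boundary volume element. It is thus the DN map of the conductivity related
to \(g\) by \eqref{eq:metric}.

\begin{proof}[Proof of Lemma \ref{lem:boundary}(a)]
Choose a smaller concentric ball \(B_1\) and a smooth domain \(W'\subset B^+\)
with \(W'\cap B_1=B_1^+\). Put \(\Gamma_1=B_1\cap H\). For
\(f\in C_c^\infty(\Gamma_1)\), the solutions in \(W_j\) and in \(W'\) with
boundary value \(f\) differ on \(B_1^+\) by a solution that vanishes on
\(\Gamma_1\). By boundary regularity, all derivatives of this difference are
bounded on compact subsets of \(\Gamma_1\) by multiples of \(\|f\|_{H^{1/2}}\).
Hence the DN maps of \((W',P_1)\) and \((W',P_2)\) differ on \(\Gamma_1\) by a
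smoothing operator, and they have the same full symbol there.

Let \(\Xi_j(x',s)\) be the point at time \(s\) on the unit speed
\(g_j\)-geodesic that leaves \((x',0)\) along the inner normal. The metric \(g_j\)
is analytic in a full neighborhood of \(0\), so \(\Xi_j\) is an analytic local
diffeomorphism that fixes \(H\) and preserves its sides. By the theorem just
quoted, the analytic metrics \(\Xi_1^*g_1\) and \(\Xi_2^*g_2\) have the same
Taylor series at \(0\). They therefore agree near \(0\), and
\(F=\Xi_2\circ\Xi_1^{-1}\) is the required gauge.
\end{proof}

\subsection{The linearized statement}

Call a bounded symmetric matrix field \(Q\) on \(W\) \emph{invisible} if
\(\int_WQ\nabla u\cdot\nabla v\,dx=0\) for all solutions with boundary values in
\(C_c^\infty(\Gamma)\). The next lemma uses the familiar oscillating solutions of
boundary determination; compare \cite{KY}. Let \(B_1\) and \(\Gamma_1\) be as
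above.

\begin{lemma}
\label{lem:leading}
Let \(Q\) be invisible, and suppose that \(Q=x_n^kR(x')+O(x_n^{k+1})\) on
\(B_1^+\), where \(k\ge0\), \(R\) is smooth, and \(Re_n=0\). Then \(R=0\) on
\(\Gamma_1\).
\end{lemma}

\begin{proof}
Fix \(\xi\in\R^{n-1}\setminus\{0\}\) and \(\phi\in C_c^\infty(\Gamma_1)\). For a
function \(a(x',s)\) and large \(\lambda\), we have
\[
  \diver\bigl(P\nabla(e^{i\lambda x'\cdot\xi}a(x',\lambda x_n))\bigr)
  =e^{i\lambda x'\cdot\xi}\sum_{m\ge0}\lambda^{2-m}(L_ma)(x',\lambda x_n).
\]
The sum is finite, the \(L_m\) are differential operators with polynomial
coefficients, and
\(L_0=c\,\partial_s^2+2i(b\cdot\xi)\partial_s-T\xi\cdot\xi\). Put
\[
  \beta=\sqrt{S_H(P)\xi\cdot\xi}>0,\qquad \mu=(\beta+i\,b\cdot\xi)/c .
\]
Let \(\mathcal S\) be the space of functions \(e^{-\mu(x')s}h(x',s)\), where
\(h\) is a polynomial in \(s\) with smooth coefficients supported in
\(\supp\phi\). Each \(L_m\) preserves \(\mathcal S\), and
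\[
  L_0(e^{-\mu s}h)=e^{-\mu s}(c\,\partial_s^2h-2\beta\,\partial_sh).
\]
So \(L_0\) maps \(\{a\in\mathcal S:a|_{s=0}=0\}\) onto \(\mathcal S\). Take
\(a_0=\phi e^{-\mu s}\), and for \(m\ge1\) choose \(a_m\in\mathcal S\) with
\(a_m|_{s=0}=0\) and \(L_0a_m=-\sum_{j=1}^mL_ja_{m-j}\). Let \(\eta\) be a cutoff
with small support that equals one near \(0\), and set
\[
  w_\lambda=\eta(x_n)e^{i\lambda x'\cdot\xi}
  \sum_{m=0}^{k+2}\lambda^{-m}a_m(x',\lambda x_n).
\]
This function vanishes in \(W\) outside \(B_1^+\). It satisfies
\(\|w_\lambda\|_{H^1}=O(\lambda^{1/2})\) and
\(\diver(P\nabla w_\lambda)=O(\lambda^{-k-1})\) uniformly. By the energy
estimate, the exact solution \(u_\lambda\) with boundary value
\(\phi e^{i\lambda x'\cdot\xi}\) satisfies
\(\|u_\lambda-w_\lambda\|_{H^1(W)}=O(\lambda^{-k-1})\). Since \(Re_n=0\), only
tangential derivatives contribute to the leading term. Identifying \(\xi\) with
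\((\xi,0)\), we obtain
\[
  0=\int_WQ\nabla u_\lambda\cdot\nabla\overline{u_\lambda}\,dx
  =k!\,\lambda^{1-k}\int_{\Gamma_1}
  \frac{(R\xi\cdot\xi)\,|\phi|^2}{(2\operatorname{Re}\mu)^{k+1}}\,dx'
  +O(\lambda^{-k}).
\]
The last integral therefore vanishes for all \(\phi\) and \(\xi\). Together with
\(Re_n=0\), this gives \(R=0\).
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:boundary}(b)]
Let \(\chi\in C_c^\infty(B)\) equal one on \(B_1\). If \(Y\) is a smooth vector
field on \(B\) that vanishes on \(H\), then for small \(t\) the map
\(\Id+t\chi Y\) is a diffeomorphism of \(\overline W\) that fixes \(\partial W\).
Differentiating the invariance under \eqref{eq:push} and using
\eqref{eq:derivative}, we see that \(\delta_{\chi Y}P\), extended by zero, is
invisible.

Suppose that \(k\ge0\) and that \(V_1,\dots,V_k\in\R[x',1/c]^n\) have been chosen
so that the field \(X_k=\sum_{j=1}^kx_n^jV_j\) satisfies
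\[
  Q-\delta_{X_k}P=x_n^kR_k(x')+O(x_n^{k+1})\quad\text{on }B^+ .
\]
For \(k=0\) this holds with \(X_0=0\). The entries of \(R_k\) belong to
\(\R[x',1/c]\). Put \(V_{k+1}=R_ke_n/((k+1)c)\), which is smooth on \(\Gamma\).
By \eqref{eq:theta},
\[
  Q-\delta_{X_{k+1}}P=x_n^kR+O(x_n^{k+1}),\qquad
  R=R_k-(k+1)\Theta_P(V_{k+1}),\qquad Re_n=0 .
\]
Lemma \ref{lem:leading}, applied to the invisible field
\(Q-\delta_{\chi X_{k+1}}P\), gives \(R=0\) on \(\Gamma_1\). As \(R\) is rational,
it vanishes identically. This completes the induction, and
\(X=\sum_{k\ge1}x_n^kV_k\) is the required series.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADG}
G.~Alessandrini, M.~V. de Hoop, and R.~Gaburro, \emph{Uniqueness for the
electrostatic inverse boundary value problem with piecewise constant anisotropic
conductivities}, Inverse Problems \textbf{33} (2017), 125013.

\bibitem{ADGS}
G.~Alessandrini, M.~V. de Hoop, R.~Gaburro, and E.~Sincich, \emph{EIT in a
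layered anisotropic medium}, arXiv:1712.06138.

\bibitem{AV}
G.~Alessandrini and S.~Vessella, \emph{Lipschitz stability for the inverse
conductivity problem}, Adv. in Appl. Math. \textbf{35} (2005), 207--241.

\bibitem{Bourgeois}
L.~Bourgeois, \emph{A remark on Lipschitz stability for inverse problems},
C. R. Math. Acad. Sci. Paris \textbf{351} (2013), 187--190.

\bibitem{Calderon}
A.~P. Calder\'on, \emph{On an inverse boundary value problem}, Seminar on
Numerical Analysis and its Applications to Continuum Physics, Soc. Brasil. Mat.,
Rio de Janeiro, 1980, pp.~65--73.

\bibitem{Carstea}
C.~I. C\^arstea, \emph{The Calder\'on problem for piecewise polynomial
anisotropic conductivities on partitions with many flat faces}, 2026,
arXiv:2606.15977.

\bibitem{CarsteaHolder}
C.~I. C\^arstea, \emph{H\"older stability from exact uniqueness for
finite-dimensional analytic inverse problems}, 2026, arXiv:2605.06354.

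\bibitem{CHN}
C.~I. C\^arstea, N.~Honda, and G.~Nakamura, \emph{Uniqueness in the inverse
boundary value problem for piecewise homogeneous anisotropic elasticity}, SIAM
J. Math. Anal. \textbf{50} (2018), 3291--3302.

\bibitem{dHFLNV}
M.~V. de Hoop, T.~Furuya, C.-L. Lin, G.~Nakamura, and M.~Vashisth, \emph{Local
recovery of a piecewise constant anisotropic conductivity in EIT on domains with
exposed corners}, arXiv:2202.06739.

\bibitem{GT}
D.~Gilbarg and N.~S. Trudinger, \emph{Elliptic partial differential equations of
second order}, second ed., Springer, Berlin, 1983.

\bibitem{Harrach19}
B.~Harrach, \emph{Uniqueness and Lipschitz stability in electrical impedance
tomography with finitely many electrodes}, Inverse Problems \textbf{35} (2019),
024005.

\bibitem{Harrach26}
B.~Harrach, \emph{Identifying piecewise polynomial conductivities with a single
boundary measurement}, 2026, arXiv:2612.09272.

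\bibitem{Ikehata}
M.~Ikehata, \emph{Reconstruction of inclusion from boundary measurements},
J. Inverse Ill-Posed Probl. \textbf{10} (2002), 37--65.

\bibitem{KY}
H.~Kang and K.~Yun, \emph{Boundary determination of conductivities and
Riemannian metrics via local Dirichlet-to-Neumann operator}, SIAM J. Math. Anal.
\textbf{34} (2003), 719--735.

\bibitem{KK}
A.~Kirpichnikova and Y.~Kurylev, \emph{Inverse boundary spectral problem for
Riemannian polyhedra}, arXiv:math/0701911.

\bibitem{KV}
R.~V. Kohn and M.~Vogelius, \emph{Determining conductivity by boundary
measurements. II. Interior results}, Comm. Pure Appl. Math. \textbf{38} (1985),
643--667.

\bibitem{LLS}
M.~Lassas, T.~Liimatainen, and M.~Salo, \emph{The Poisson embedding approach to
the Calder\'on problem}, arXiv:1806.04954.

\bibitem{LassasU}
M.~Lassas and G.~Uhlmann, \emph{On determining a Riemannian manifold from the
Dirichlet-to-Neumann map}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{34} (2001),
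771--787.

\bibitem{LeeU}
J.~M. Lee and G.~Uhlmann, \emph{Determining anisotropic real-analytic
conductivities by boundary measurements}, Comm. Pure Appl. Math. \textbf{42}
(1989), 1097--1112.

\bibitem{OpenAI}
OpenAI, \emph{Smooth anisotropic uniqueness in the Calder\'on problem from one
boundary patch}, preprint, September 2026, \texttt{github.com/openai/math}.

\bibitem{SU}
J.~Sylvester and G.~Uhlmann, \emph{A global uniqueness theorem for an inverse
boundary value problem}, Ann. of Math. (2) \textbf{125} (1987), 153--169.

\end{thebibliography}

\end{document}
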